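\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tree}{\mathcal{T}}

\title{Additive Emulators from $n$ to $n^{4/3}$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive emulator of an $n$-vertex graph $G$ is a weighted graph on the same vertices that never underestimates a distance of $G$ and overestimates it by at most a given amount. Let $\alpha=1/(3+\sqrt5)\approx0.191$. The best known construction of linear size, due to [Hoppenworth, SOSA 2024], has $O_\epsilon(n)$ edges and error $+O(n^{\alpha+\epsilon})$.

We show that $n+k$ edges suffice for error $+O(n/k^{1-\alpha})$, for every $1\le k\le n$. At linear size this removes the factor $n^\epsilon$ completely, and it shows that Hoppenworth's error can be attained with only $n+n^{1-\epsilon}$ edges. We also extend the tradeoff to all sizes up to $n^{4/3}$. For example, $O(n^{1+\delta})$ edges suffice for error $+O(n^{(1-3\delta)/6})$ when $1/9\le\delta\le1/3$. This improves polynomially on the error $+n^{(1-3\delta)/5}$ obtained for $\delta>1/7$ by [Kogan and Parter, ICALP 2023]. The construction is deterministic, and none of our bounds hides a logarithmic factor.
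\end{abstract}

\section{Introduction}

An emulator replaces a graph by a sparser weighted graph with nearly the same distances. Unlike a spanner, it may join vertices that are not adjacent in the input. We study emulators whose error does not depend on the distance being approximated.

\begin{definition}
A weighted graph $H$ on the vertex set of $G$ is a $+r$ additive emulator of $G$ if $0\le d_H(s,t)-d_G(s,t)\le r$ whenever $s$ and $t$ are connected in $G$, and $H$ has no edge between different components of $G$.
\end{definition}

Every $n$-vertex graph has a $+4$ emulator with about $n^{4/3}$ edges \cite{DHZ}, and any polynomially smaller size forces polynomial error \cite{AB}. Below this threshold, the work of Pettie \cite{Pet} gives error $+\widetilde O(n^{(1-3\delta)/4})$ at size $\widetilde O(n^{1+\delta})$. Kogan and Parter \cite{KP} improved the entire tradeoff. Their error exponent is about $0.222$ at linear size and is $(1-3\delta)/5$ for $\delta>1/7$. At linear size, Hoppenworth \cite{Hop} then obtained error $+O(n^{\alpha+\epsilon})$ with roughly $O(1)^{1/\epsilon}\,n$ edges, where
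\[
\alpha=\frac1{3+\sqrt5}=0.1909\ldots
\]
Emulators with only $n+o(n)$ edges have been constructed when a multiplicative error is allowed as well \cite{EM}.

Our first result strengthens Hoppenworth's theorem in both size and error. Throughout the paper, the constants in our $O(\cdot)$ bounds are absolute.

\begin{theorem}\label{thm:sparse}
For every $1\le k\le n$, every $n$-vertex graph has a $+O(n/k^{1-\alpha})$ additive emulator with at most $n-1+k$ edges.
\end{theorem}

Thus $1.01n$ edges suffice for error $+O(n^\alpha)$, and $n+n^{1-\epsilon}$ edges suffice for error $+O(n^{\alpha+\epsilon})$. Our second result covers all larger sizes. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{thm:dense}
For every $0<\delta\le1/3$, every $n$-vertex graph has a $+O(n^{f(\delta)})$ additive emulator with at most $2n^{1+\delta}$ edges, where
\[
f(\delta)=\frac{F_{2i}-(F_{2i+3}-2)\,\delta}{2F_{2i+2}}
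\qquad\text{for}\quad \frac1{2F_{2i+3}-1}\le\delta\le\frac1{2F_{2i+1}-1},\quad i\ge1.
\]
\end{theorem}

The first three pieces of $f$ are
\[
\frac{1-3\delta}{6}\ \text{ on }\Big[\frac19,\frac13\Big],\qquad
\frac{3-11\delta}{16}\ \text{ on }\Big[\frac1{25},\frac19\Big],\qquad
\frac{4-16\delta}{21}\ \text{ on }\Big[\frac1{67},\frac1{25}\Big].
\]
The first piece says that $O(n^{4/3}/r^2)$ edges suffice for error $+O(r)$ whenever $1\le r\le n^{1/9}$. The function $f$ is convex and tends to $\alpha$ as $\delta\to0$. Hence $f(\delta)\le\alpha(1-3\delta)<(1-3\delta)/5$ for all $0<\delta<1/3$. Both theorems also hold for graphs with positive edge weights, with the error multiplied by the largest weight.

On the lower bound side, linear-size emulators can require error $+\Omega(n^{1/14})$ \cite{BHVWX}, which improved on \cite{HP,LVWX}. We do not determine the optimal exponent, and at $\Theta(n)$ edges we do not lower the exponent $\alpha$ itself. Our gain at that size is the factor $n^\epsilon$. The polynomial gains are at superlinear sizes and in the number of edges used beyond a spanning tree.

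\section{Technical Overview}

Our starting point is the recursion of Hoppenworth \cite{Hop}, which we first describe informally. Suppose that we may spend $\lambda$ edges per vertex and that we aim for error $O(\rho)$.
\begin{itemize}
\item Where balls of radius $\rho$ have at most $m=\lambda\rho^2$ vertices, paths can be followed exactly. We choose a $1/\rho$ fraction of the vertices and join the chosen vertices that are close to each other.
\item Larger balls are crossed using a recursively constructed emulator, which has some error $e$ on balls with about $m$ vertices.
\end{itemize}
A path that accumulates error $\rho$ therefore has about $T=m\rho/e$ vertices near it. A path-buying argument \cite{BKMP,BV} then finishes the construction with $n^2/T^2$ more edges.

The implementation in \cite{Hop} uses a clustering that loses a factor $n^\epsilon$. It also uses random sampling and a multiplicative spanner, each of which loses a factor $\log n$. Finally, every level of the recursion pays $\Omega(n)$ edges, so the recursion must stop after a bounded number of levels. We make three changes.

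First, we do not recurse on subgraphs. Every recursive call works on all of $G$, but serves only those pairs that lie in a ball with few vertices. This makes the clustering unnecessary.

Second, we replace sampling by a deterministic choice of portals (Lemma~\ref{lem:portal}). At the first scale where the ball around a vertex becomes small, that ball satisfies a doubling condition. We cut out such balls along thin shells, from the largest to the smallest. The doubling condition bounds the cost of connecting shells of different scales.

Third, all recursive calls share one spanning tree, and we count only the edges outside it. This makes budgets $\lambda<1$ meaningful. Our bound has the property that doubling both the ball size and the permitted error halves the budget. So balls with $2^jm$ vertices can be served with error $2^je$, for all $j$ at once, at a geometrically decreasing cost. We arrange that the recursive calls together use at most half of the budget. The recursion can then run to any depth without the constants growing.

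\section{Preliminaries}

We work with a connected undirected graph $G=(V,E)$ on $n$ vertices with edge lengths in $(0,1]$. We write $d=d_G$ and $B(v,\rho)=\{u:d(u,v)\le\rho\}$. A \emph{power of two} is one of $1,2,4,\dots$. Every emulator edge $(u,v)$ gets weight $d(u,v)$, so
\[
\err_H(u,v):=d_H(u,v)-d(u,v)\ge0.
\]
If $v$ lies on a shortest $(u,w)$-path, then $\err_H(u,w)\le\err_H(u,v)+\err_H(v,w)$. We will also use
\begin{equation}\label{eq:ball}
|B(v,\rho)|\ge\rho\qquad\text{for }0\le\rho\le n.
\end{equation}
Indeed, either the ball is all of $V$, or it contains the first $\lfloor\rho\rfloor+1$ vertices of a shortest path from $v$ that leaves it.

\paragraph{The tree.} We fix a standard net-tree (see, e.g., \cite{HM}). Let $N_{1/2}=V$. For each power of two $\rho$, let $N_\rho$ be a maximal subset of $N_{\rho/2}$ with pairwise distances greater than $\rho$. Join every vertex of $N_{\rho/2}\setminus N_\rho$ to one vertex of $N_\rho$ within distance $\rho$. Eventually a single vertex remains, and we obtain a tree $\tree$ with $n-1$ edges. Every vertex is within distance $2\rho$ of $N_\rho$ in $\tree$. The balls $B(z,\rho/2)$ for $z\in N_\rho$ are disjoint.

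\begin{definition}
An ordered pair $(s,t)$ is \emph{$(M,r)$-local} if $|B(s,2d(s,t)+r)|\le M$. An \emph{$(M,r)$-patch} is a set $X$ of emulator edges such that $\err_{\tree\cup X}(s,t)\le r$ for every $(M,r)$-local pair $(s,t)$.
\end{definition}

An $(M,r)$-patch is also an $(M,r')$-patch for every $r'\ge r$. If $X$ is an $(n,r)$-patch, then $\tree\cup X$ is a $+r$ emulator. To handle short distances, we apply the greedy spanner of \cite{ADDJS} to a net.

\begin{lemma}\label{lem:short}
Let $\rho\le\min\{M,n\}$ be a power of two. There is a set $X$ of $O\big(\frac n\rho(\frac M\rho)^{1/5}\big)$ edges such that $d_{\tree\cup X}(a,b)\le400\rho$ whenever $d(a,b)\le40\rho$ and $|B(a,300\rho)|\le M$.
\end{lemma}

\begin{proof}
Let $Z=\{z\in N_\rho:|B(z,221\rho)|\le M\}$. By \eqref{eq:ball}, $|Z|\le2n/\rho$. Scan the pairs of $Z$ at distance at most $44\rho$, and add a pair to $X$ unless it is already joined by a path of at most nine edges of $X$. Then $X$ has no cycle with ten or fewer edges.

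Suppose that a subgraph of $(Z,X)$ has minimum degree $D+1$, and let $z$ be one of its vertices. At least $D^5$ vertices are within five edges of $z$. Their balls of radius $\rho/2$ are disjoint subsets of $B(z,221\rho)$, so $D^5\rho/2\le M$. Thus every subgraph has a vertex of degree at most $1+(2M/\rho)^{1/5}$, which gives the size bound.

Given $a$ and $b$, take net points within distance $2\rho$ of them in $\tree$. These net points are at distance at most $44\rho$ from each other. Both are within $42\rho$ of $a$, so both belong to $Z$. Hence $d_{\tree\cup X}(a,b)\le4\rho+9\cdot44\rho=400\rho$.
\end{proof}

\section{Construction}

We begin with the part of the construction that follows paths exactly.

\begin{lemma}\label{lem:portal}
Let $\rho$ be a power of two and let $m>0$. Call a vertex $v$ \emph{light} if $|B(v,32\rho)|\le m$, and \emph{heavy} otherwise. There are a set of vertices, called \emph{portals}, and a set $X$ of $O(nm/\rho^2)$ edges such that the following hold for every shortest path $\pi$ whose vertices are all light.
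\begin{enumerate}
\item[(a)] If $\pi$ contains no portal, then its length is at most $6\rho$.
\item[(b)] If $x$ and $y$ are portals on $\pi$, then $d_X(x,y)=d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=m/\rho^2$. For a light vertex $v$, let $q(v)\le\rho$ be the least power of two $q$ with $|B(v,32q)|\le\mu q^2$. Call $v$ \emph{sparse} if $q(v)\le16$. Every other light vertex satisfies, by minimality,
\begin{equation}\label{eq:doubling}
|B(v,32q(v))|\le\mu q(v)^2<2^{10}\,|B(v,q(v))|.
\end{equation}

\paragraph{Construction of $X$.} Scan the light vertices that are not sparse in nonincreasing order of $q(v)$. Select $v$ if $B(v,q(v))$ is disjoint from the balls of all previously selected vertices. Let $z_1,z_2,\dots$ be the selected vertices in order, and let $q_i=q(z_i)$. Every scanned vertex is within distance $2q_i$ of some $z_i$.

The $q_i$ shells $B(z_i,R+1)\setminus B(z_i,R)$, for integers $2q_i\le R<3q_i$, are disjoint. By \eqref{eq:doubling}, we can choose $R$ so that the sets
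\[
D_i=B(z_i,R),\qquad S_i=B(z_i,R+1)\setminus D_i
\]
satisfy $|S_i|\le\mu q_i$. Both sets lie in $B(z_i,3q_i)$. Any vertex outside $D_i$ with a neighbor in $D_i$ belongs to $S_i$.

A vertex is a portal if it lies in no $D_i$, or if it lies in $S_j\setminus(D_1\cup\dots\cup D_{j-1})$ for some $j$. The set $X$ has two kinds of edges.
\begin{enumerate}
\item Each sparse vertex is joined to all its neighbors in $G$.
\item For all $j\le k$, each $x\in S_j$ with $d(x,z_k)\le9q_k$ is joined to all other vertices of $S_k$.
\end{enumerate}

\paragraph{Bounding the size of $X$.} A sparse vertex has at most $256\mu$ neighbors, so there are $O(\mu n)$ edges of the first kind. For the second kind, fix a vertex $x$ and a scale $q$, and consider the indices $k$ with $q_k=q$ and $d(x,z_k)\le9q$. Their balls $B(z_k,q)$ are disjoint, and all of them lie within distance $19q$ of any one of their centers. By \eqref{eq:doubling}, there are at most $2^{10}$ such indices. Summing over the powers of two $q\le q_j$ shows that each $x\in S_j$ creates at most $2^{11}\mu q_j$ edges. The total is at most
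\[
\sum_j2^{11}\mu^2q_j^2\le2^{21}\mu\sum_j|B(z_j,q_j)|\le2^{21}\mu n.
\]

\paragraph{Following a path.} Let $\sigma$ be a path with no portal, and let $i$ be the least index such that $D_i$ meets $\sigma$. Then $\sigma\subseteq D_i$. Otherwise $\sigma$ would contain a vertex of $S_i$, and that vertex would be a portal by the choice of $i$. Since distances between vertices of $D_i$ are at most $6q_i\le6\rho$, this proves (a).

For (b), we may assume that $x$ and $y$ are consecutive portals on $\pi$. If they are adjacent on $\pi$ and $x$ is sparse, then $(x,y)\in X$. In all other cases, $x,y\in D_i\cup S_i$ for some $i$. Indeed, if they are adjacent, then $x$ was scanned and lies in some $D_i$. If they are not adjacent, then the path strictly between them lies in some $D_i$, as shown above.

By the definition of portals, a portal in $D_i\cup S_i$ belongs to a shell of index at most $i$. So, after possibly exchanging $x$ and $y$, we have $x\in S_j$ and $y\in S_k$ with $j\le k\le i$. Then
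\[
d(x,z_k)\le d(x,y)+d(y,z_k)\le6q_i+3q_k\le9q_k,
\]
and $(x,y)\in X$.
\end{proof}

The next lemma builds a new patch from patches for smaller balls. It is our counterpart of the recursive lemma of \cite{Hop}, and its greedy phase is adapted from there. Fix $C=8000$.

\begin{lemma}\label{lem:step}
Let $\rho\le\min\{M,n\}$ be a power of two, and let $m,e>0$. For every integer $j\ge1$ with $2^je<2\rho$, let $X_j$ be a $(2^jm,2^je)$-patch. Then there is an $(M,C\rho)$-patch of size at most
\[
\sum_j|X_j|+O\left(n\left(\frac m{\rho^2}+\frac{Me^2}{m^2\rho^2}+\frac1\rho\Big(\frac M\rho\Big)^{1/5}\right)\right).
\]
\end{lemma}

\begin{proof}
Let $T=m\rho/e$. For a path $\pi$, let $\Gamma(\pi)=\bigcup_{v\in\pi}B(v,40\rho)$.

\paragraph{Construction of $H$.} In the preprocessing phase, we let $H$ consist of $\tree$, all the patches $X_j$, and the edges given by Lemmas~\ref{lem:short} and~\ref{lem:portal}.

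The greedy phase runs while some $(M,C\rho)$-local pair $(s,t)$ has $\err_H(s,t)>C\rho$. In each round, take a shortest path $\pi$ from $s$ to $t$ for such a pair. Let $x$ be the first vertex of $\pi$ with $|\Gamma(\pi[s,x])|\ge T$, and let $y$ be the last vertex with $|\Gamma(\pi[y,t])|\ge T$. Add the edge $(x,y)$ to $H$.

We show below that $x$ and $y$ exist and that the phase terminates. The edges of $H$ outside $\tree$ then form an $(M,C\rho)$-patch.

\paragraph{Bounding the error of $H$.} Call a path \emph{admissible} if it is a subpath of a shortest path between an $(M,C\rho)$-local pair. Every vertex $v$ of an admissible path has $|B(v,300\rho)|\le M$. So Lemma~\ref{lem:short} gives
\begin{equation}\label{eq:access}
d_H(v,a)\le400\rho\qquad\text{for all }a\in B(v,40\rho).
\end{equation}

\begin{proposition}\label{prop:thin}
Let $\sigma$ be an admissible path from $u$ to $w$ with $|\Gamma(\sigma)|<T$. After the preprocessing phase, $\err_H(u,w)\le1000\rho$.
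\end{proposition}

\begin{proof}
We travel along $\sigma$, starting at $v=u$. If $d(v,w)\le9\rho$, we finish using \eqref{eq:access}, with error at most $400\rho$.

Otherwise, let $v^+$ be the first vertex after $v$ with $d(v,v^+)\ge\rho$, so that $d(v,v^+)\le2\rho$. Let $v'$ be the first vertex at or after $v^+$ that is heavy or a portal. By Lemma~\ref{lem:portal}(a), $v'$ exists and $d(v^+,v')\le6\rho+1$. Hence $\rho\le d(v,v')\le9\rho$. We call the move from $v$ to $v'$ a \emph{hop}.

If $v'$ is heavy, we repeat the procedure from $v'$. If $v'$ is light, we move on to the last portal in the maximal run of light vertices of $\sigma$ that contains $v'$, and we repeat from there. This extra move has no error, by Lemma~\ref{lem:portal}(b). By part (a), it ends within distance $6\rho+2\le8\rho$ of either $w$ or a heavy vertex.

The first hop has error at most $400\rho$, by \eqref{eq:access}. Every later hop starts at a vertex $v$ within $8\rho$ of a heavy vertex. Therefore $m_v:=|B(v,40\rho)|$ satisfies $m<m_v<T$. Choose $j\ge1$ with $m_v\le2^jm<2m_v$. Then
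\[
2^je<2em_v/m<2\rho.
\]
So $X_j$ is part of $H$. Moreover $2d(v,v')+2^je\le20\rho$, so the pair $(v,v')$ is $(2^jm,2^je)$-local. The hop thus has error at most $2em_v/m$.

The starting vertices of the hops are at least $\rho$ apart on a shortest path. So each vertex of $G$ lies in at most $81$ of their balls $B(v,40\rho)$, and $\sum_vm_v\le81T$. The total error is at most $800\rho+162eT/m=962\rho$.
\end{proof}

Now consider a round of the greedy phase. By Proposition~\ref{prop:thin}, $|\Gamma(\pi)|\ge T$, so $x$ and $y$ exist. The proposition applies to every subpath of $\pi[s,x]$ that avoids $x$, and \eqref{eq:access} applies to the last edge of $\pi[s,x]$. The suffix is symmetric. Therefore
\begin{equation}\label{eq:ends}
\err_H(u,w)\le1400\rho\qquad\text{if }u,w\in\pi[s,x]\text{ or }u,w\in\pi[y,t].
\end{equation}
In particular $x$ comes strictly before $y$, since otherwise $\err_H(s,t)\le2800\rho$.

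\paragraph{Bounding the size of $H$.} The preprocessing edges account for all terms in the claimed bound except $nMe^2/(m\rho)^2=nM/T^2$. We show that this term bounds the number of rounds. Call an ordered pair $(a,b)$ \emph{settled} if $\err_H(a,b)\le4000\rho$. A settled pair remains settled when edges are added.

\begin{proposition}\label{prop:settle}
Every pair $(a,b)\in\Gamma(\pi[s,x])\times\Gamma(\pi[y,t])$ is unsettled before $(x,y)$ is added and is settled afterwards. Moreover, $|B(a,d(a,b))|\le M$.
\end{proposition}

\begin{proof}
Choose $a'\in\pi[s,x]$ and $b'\in\pi[y,t]$ within $40\rho$ of $a$ and $b$, respectively. By \eqref{eq:access} and the triangle inequality, both before and after the round,
\[
|\err_H(a,b)-\err_H(a',b')|\le2(400+40)\rho=880\rho.
\]
Before the round, \eqref{eq:ends} gives $8000\rho<\err_H(s,t)\le\err_H(a',b')+2800\rho$, and so $\err_H(a,b)>4320\rho$. After the round, routing through $(x,y)$ gives $\err_H(a',b')\le2800\rho$, and so $\err_H(a,b)\le3680\rho$.

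Finally, $B(a,d(a,b))\subseteq B(s,2d(s,t)+120\rho)$. This ball has at most $M$ vertices because $(s,t)$ is local.
\end{proof}

For a fixed $a$, at most $M$ vertices $b$ satisfy $|B(a,d(a,b))|\le M$, since all of them lie in the ball determined by the farthest one. So there are at most $nM$ such ordered pairs. Each round settles at least $T^2$ of them for the first time. Hence there are at most $nM/T^2$ rounds, which proves Lemma~\ref{lem:step}.
\end{proof}

It remains to solve the recursion. Define
\[
(a_1,b_1)=(3,6),\qquad a_{i+1}=3+\frac{2(a_i-1)}{b_i},\qquad b_{i+1}=6-\frac4{b_i}.
\]
The numbers $c_i=b_i-a_i-1$ satisfy $c_{i+1}=2c_i/b_i$. Since $F_{2i+4}=3F_{2i+2}-F_{2i}$, induction gives
\begin{equation}\label{eq:fib}
b_i=\frac{2F_{2i+2}}{F_{2i}},\qquad c_i=\frac2{F_{2i}},\qquad a_i=\frac{F_{2i+3}-2}{F_{2i}}.
\end{equation}
In particular, $b_i$ decreases to $3+\sqrt5=1/\alpha$, the sequence $a_i$ tends to $2+\sqrt5$, and $3\le a_i\le b_i-1\le5$. Our budget per vertex will be
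\[
\Lambda(M,r)=\sup_{i\ge1}\left(\frac M{r^{b_i}}\right)^{1/a_i}.
\]
Thus $\Lambda(M,r)\le\lambda$ if and only if $M\le\lambda^{a_i}r^{b_i}$ for all $i$. The function $\Lambda$ increases with $M$ and decreases with $r$. It also satisfies
\begin{align}
\Lambda(hM/K,\,hr)&\le h^{-1}K^{-1/5}\Lambda(M,r)&&\text{for }h,K\ge1,\label{eq:scale}\\
\Lambda(M,r)&\ge r^{-1}(M/r)^{1/5}&&\text{for }M\ge r.\label{eq:limit}
\end{align}
The first inequality follows from $a_i\le b_i-1\le5$. The second follows by letting $i\to\infty$.

\begin{lemma}\label{lem:solve}
There is an absolute constant $A$ such that, for all $M>0$ and $C\le r\le n$, there is an $(M,r)$-patch with at most $An\Lambda(M,r)$ edges.
\end{lemma}

\begin{proof}
We use induction on the least integer $\ell\ge0$ with $M/r<2^\ell$. If $M<r$, then no pair is local, by \eqref{eq:ball}, and the empty patch suffices.

Suppose that $M\ge r$. Let $\rho$ be the power of two with $C\rho\le r<2C\rho$, and set
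\[
\lambda=\Lambda(M,r),\qquad e_0=\sqrt{\lambda^3r^6/M},\qquad e=Ce_0,\qquad m=2^{-10}\lambda r^2.
\]
The inequality $M\le\lambda^{a_1}r^{b_1}$ says that $e_0\ge1$. For each $i\ge1$, the inequality $M\le\lambda^{a_{i+1}}r^{b_{i+1}}$ says that $e_0^2\ge(\lambda^{1-a_i}r^2)^{2/b_i}$, that is, $\lambda r^2\le\lambda^{a_i}e_0^{b_i}$. Hence $\Lambda(\lambda r^2,e_0)\le\lambda$. By \eqref{eq:scale} and monotonicity,
\begin{equation}\label{eq:inner}
\Lambda(2^jm,2^je)\le2^{-j}\lambda/4.
\end{equation}

We check that the induction hypothesis supplies the patches $X_j$ required by Lemma~\ref{lem:step}. Their error parameters satisfy $C\le2^je<2\rho\le n$. Also $\lambda r\ge1$ by \eqref{eq:limit}, so
\[
\frac{2^jm}{2^je}\le2^{-10}\,\frac{\lambda r^2}{e_0}=2^{-10}\sqrt{\frac M{\lambda r^2}}\le2^{-10}\sqrt{\frac Mr}\le\frac12\cdot\frac Mr.
\]
The patches therefore exist, and by \eqref{eq:inner} they have at most $An\lambda/2$ edges in total.

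Since $\rho=\Theta(r)$, the other terms in Lemma~\ref{lem:step} satisfy
\[
\frac m{\rho^2}=O(\lambda),\qquad
\frac{Me^2}{m^2\rho^2}=O\Big(\frac{\lambda^3r^6}{\lambda^2r^6}\Big)=O(\lambda),\qquad
\frac1\rho\Big(\frac M\rho\Big)^{1/5}=O(\lambda),
\]
where the last estimate uses \eqref{eq:limit}. We obtain an $(M,C\rho)$-patch, and hence an $(M,r)$-patch, with at most $(A/2+A_0)n\lambda$ edges. Here $A_0$ is an absolute constant that does not depend on $A$. Taking $A=2A_0$ completes the induction.
\end{proof}

We can now state the full tradeoff.

\begin{theorem}\label{thm:all}
For every $r\ge1$, every $n$-vertex graph with edge lengths in $(0,1]$ has a $+O(r)$ additive emulator with at most $n-1+n\Lambda(n,r)$ edges.
\end{theorem}

\begin{proof}
Since $\Lambda$ increases with its first argument, we may treat the connected components separately. So assume that $G$ is connected, and let $L=\max\{A,C\}$. If $Lr>n$, then any spanning tree of $G$ has error at most $Lr$. Otherwise, add to $\tree$ the $(n,Lr)$-patch from Lemma~\ref{lem:solve}. By monotonicity and \eqref{eq:scale}, this patch has at most $An\Lambda(Ln,Lr)\le n\Lambda(n,r)$ edges.
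\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\lambda=k/n\le1$ and $r=k^\alpha/\lambda=n/k^{1-\alpha}\ge1$. Since $\alpha b_i\ge1$ and $c_i\ge0$,
\[
\lambda^{a_i}r^{b_i}=\lambda^{-1-c_i}k^{\alpha b_i}\ge k/\lambda=n
\]
for every $i$. Thus $n\Lambda(n,r)\le k$, and Theorem~\ref{thm:all} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $f_i=(1-a_i\delta)/b_i$. By \eqref{eq:fib},
\[
f_i=\frac{F_{2i}-(F_{2i+3}-2)\delta}{2F_{2i+2}}=\frac{(1+\delta)F_{2i}+2\delta}{2F_{2i+2}}-\delta.
\]
Using the identity $F_{2i+2}^2-F_{2i}F_{2i+4}=1$, we see that $f_{i+1}-f_i$ has the sign of $1+\delta-2\delta F_{2i+3}$. Hence $f(\delta)=\max_if_i\ge f_1\ge0$. Taking $r=n^{f(\delta)}$, we have $n\le(n^\delta)^{a_i}r^{b_i}$ for all $i$. So $\Lambda(n,r)\le n^\delta$, and Theorem~\ref{thm:all} applies.
\end{proof}

The weighted versions of Theorems~\ref{thm:sparse} and~\ref{thm:dense} follow by scaling the largest edge weight to $1$.

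\end{document}
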